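\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}
\title[Quasiconformal dimension of one-dimensional fractals]{Quasiconformal and conformal dimensions of one-dimensional fractals agree in codimension greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^n$ be a compact set of Nagata dimension one and Assouad dimension less than $n-2$. We prove that quasiconformal self-maps of $\R^n$ bring the Assouad dimension of $E$ arbitrarily close to its conformal Assouad dimension. In $\R^3$ linking is an obstruction, and we measure it exactly for self-similar Antoine necklaces: a necklace with $m$ links has quasiconformal dimension $\log m/\log(m/2)$. Consequently, connected p.c.f.\ fractals with the angle separation condition have quasiconformal dimension $1$ in codimension greater than two, while in $\R^3$ their quasiconformal dimension can be arbitrarily close to $3$.
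\end{abstract}
\maketitle

\section{Introduction}

A homeomorphism $g:X\to Y$ of metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
$$d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d(gx,gy)\le\eta(t)\,d(gx,gz).$$
The \emph{conformal dimension} $\dim_CX$, which goes back to Pansu \cite{Pan}, is the infimum of the Hausdorff dimensions of the quasisymmetric images of $X$. For $E\subset\R^n$ one may allow only deformations of the whole space. This gives the \emph{quasiconformal dimension}
$$\dim_{QC}E=\inf\{\dim_Hf(E);\ f:\R^n\to\R^n\text{ is quasiconformal}\}.$$
With the Assouad dimension $\dim_A$ in place of $\dim_H$, we write $\dim_{CA}$ and $\dim_{QCA}$. Clearly $\dim_C\le\dim_{QC}$ and $\dim_{CA}\le\dim_{QCA}$. See \cite{MT} for background.

Tyson \cite{Ty} and Kovalev \cite{Ko} showed that $\dim_{QCA}E$ and $\dim_{QC}E$ vanish when $\dim_AE<1$ and $\dim_HE<1$, respectively. Bishop and Tyson \cite{BT} proved that the antenna set has quasiconformal dimension $1$. Tyson and Wu \cite{TW} proved the same for the Sierpi\'nski gaskets in all dimensions and for some related fractals. These two papers deform the iterated function system by hand.

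Much more is known about conformal dimension. Carrasco Piaggio characterized it by combinatorial moduli \cite{Ca13}, and proved that it equals $1$ for spaces with well spread local cut points \cite{Ca14}. Rao, Wen and Yuan \cite{RWY} proved that connected post-critically finite (p.c.f.) self-similar fractals with the angle separation condition have conformal dimension $1$. These constructions produce abstract metrics, and do not tell us whether the set can be deformed inside $\R^n$. Some hypothesis is needed for that, because a wild Cantor set keeps dimension at least $n-2$ under every homeomorphism of $\R^n$ \cite{LV}.

We show that for one-dimensional sets, codimension greater than two is enough. No self-similarity is assumed.

\begin{theo}\label{main}
Let $E\subset\R^n$ be a compact set of Nagata dimension one. If $\dim_AE<n-2$, then
$$\dim_{QCA}E=\dim_{CA}E.$$
\end{theo}

Recall that the Nagata dimension is at most one if there is $c$ such that, for every $r>0$, the space has a cover by sets of diameter at most $cr$, no three of which meet a common set of diameter $r$. The Nagata dimension is a quasisymmetric invariant \cite{LS}, and it lies between the topological and the Assouad dimension \cite{LR}. So every nondegenerate continuum with $\dim_{CA}<2$ has Nagata dimension one.

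\begin{rema}
Eriksson-Bique \cite{EB} proved that $\dim_C=\dim_{CA}$ for compact, connected, locally connected, quasiself-similar spaces. For such sets, all four dimensions coincide under the hypotheses of Theorem \ref{main}. Examples are the Sierpi\'nski carpet in $\R^4$ and the Menger sponge in $\R^5$, whose conformal dimensions are greater than $1$ and not known.
\end{rema}

The rest of the introduction describes what happens in $\R^3$, the consequences for p.c.f.\ fractals, and the method.

\subsection{Antoine necklaces}
Let $T\subset\R^3$ be a solid torus of revolution, with coordinates $(\theta,y)\in\R/\Z\times D$. A \emph{chain of $m\ge3$ links} is the usual Antoine pattern. Its $i$-th link is a thin solid torus which runs from $\theta=i/m$ to $\theta=(i+1)/m$ and back, and is clasped with a neighbour at each end. Chains are \emph{parallel} if they lie in disjoint tori $\R/\Z\times D_j$. Both notions are understood up to a diffeomorphism of $T$ which is the identity near $\partial T$.

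Let $S_1,\dots,S_N$ be orientation-preserving similitudes such that the tori $S_i(T)$ are disjoint, lie in $\Int T$, and form $q\geq1$ parallel chains with $m_1,\dots,m_q$ links. We call their attractor $A$ a \emph{self-similar Antoine necklace}. It is a Cantor set, and $\dim_CA=0$.

\begin{theo}\label{necklace}
Let $A$ be as above, and let $p_*$ be the solution of
\begin{equation}\label{moran}
\sum_{j=1}^q m_j\Big(\frac2{m_j}\Big)^{p_*}=1.
\end{equation}
Then $\dim_{QC}A=\dim_{QCA}A=p_*$. Moreover, $\mathcal H^{p_*}(f(A))>0$ for every quasiconformal map $f$ of $\R^3$.
\end{theo}

The answer does not depend on the contraction ratios. For $q$ chains of $m$ links it is $\log(qm)/\log(m/2)$.

\subsection{P.c.f.\ fractals}
Let $\mathcal K_n$ be the class of nondegenerate attractors of p.c.f.\ graph-directed systems of similitudes of $\R^n$ which have connected attractors and satisfy the open set condition and the \emph{angle separation condition} of \cite{RWY}. The latter asks for $\theta_0>0$ such that
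$$|x-y|\ge\theta_0\max\{|x-z|,|y-z|\}$$
whenever $x$ and $y$ lie in two cylinders that meet only at $z$. Every member of $\mathcal K_n$ has conformal dimension $1$.

\begin{theo}\label{pcf}
(i) If $K\in\mathcal K_n$ and $\dim_AK<n-2$, then $\dim_{QC}K=\dim_{QCA}K=1$.

(ii) For every $\delta>0$ there are $K,K'\in\mathcal K_3$ such that
$$\dim_{QC}K>3-\delta\qquad\text{and}\qquad 1<\dim_{QC}K'\le\dim_AK'<1+\delta.$$
\end{theo}

Thus the bound $n-2$ in Theorem \ref{main} cannot be raised when $n=3$. We do not prove its sharpness for $n\ge4$, and we do not treat sets of higher Nagata dimension.

\subsection{Towers of graphs}
Let $\G$ be the $1$-skeleton of the cubical lattice $10\Z^n$. By a \emph{graph} we mean a finite union $G$ of edges of $\G$, and $N_\rho(G)$ denotes its open $\rho$-neighbourhood. Embeddings are smooth and preserve orientation, and an embedding of $N_2(G)$ is assumed to extend past the closure. Along an edge $e$ we use positively oriented isometric coordinates $(t,y)\in\R\times\R^{n-1}$ in which $e=[0,10]\times\{0\}$. We put $D_e(t)=\{t\}\times\{|y|<1\}$.

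\begin{defi}
A \emph{tower} for a compact set $E$ is a sequence of graphs $G_k$ and embeddings $\varphi_k:N_2(G_k)\to\R^n$, $k\ge0$, of uniformly bounded dilatation, such that $\varphi_k(N_1(G_k))$ contains $E$ and the closure of $\varphi_{k+1}(N_2(G_{k+1}))$.
\end{defi}

A family of maps defined on neighbourhoods of graphs has \emph{finite type} if their restrictions to the neighbourhoods of single edges form a finite set, up to lattice translations in the source and the target.

Let $H:N_2(G')\to N_1(G)$ be an embedding. For edges $e$ of $G$ and $e'$ of $G'$, set
$$\ell_e(e')=\int_4^6\#\big(H(e')\cap D_e(t)\big)\,dt,\qquad \ell(e')=\sum_e\ell_e(e').$$
The \emph{$p$-energy} of $H$ is
$$\mathcal E_p(H)=\max_e\sum_{e'}\ell_e(e')\,\ell(e')^{p-1}.$$

All our upper bounds come from the following criterion.

\begin{theo}\label{engine}
For $n\ge3$ and $1<p\le n$ there is $\varepsilon=\varepsilon(n,p)>0$ with the following property. Let $(G_k,\varphi_k)$ be a tower for $E$. Suppose that there are compactly supported diffeomorphisms $h_k$ of $N_1(G_k)$, of uniformly bounded dilatation, such that the maps
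$$H_k=h_k\circ\varphi_k^{-1}\circ\varphi_{k+1}$$
have finite type and satisfy $\mathcal E_p(H_k)\le\varepsilon$. Then there is a quasiconformal map $f$ of $\R^n$ with $\dim_Af(E)\le p$.
\end{theo}

To prove it, we redraw every edge as a nearly conformal tube, $\Lambda$ times as long as it is thick. The edges of the next level run through this tube in parallel lanes, of width proportional to $\ell(e')$. All branching and linking is confined to very thin connecting pieces. These cost almost nothing because $p>1$, and they use a negligible part of the available length when $\Lambda$ is large.

The energy may be lowered only by the \emph{ambient} maps $h_k$. For $n\ge4$ this is no restriction, since graphs unknot. For $n=3$ it is a real one.

\begin{exam}
A link in a chain of $m$ links travels a distance $1/m$ along the torus and comes back. After $J$ steps there are $m^J$ links, each of length about $(2/m)^J$. The energy is then about $(m(2/m)^p)^J$, which tends to $0$ exactly when $p>\log m/\log(m/2)$. If the links could pass through one another, each could be shrunk to a point.
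\end{exam}

Several ideas are borrowed. Lowering dimension by long thin strands comes from \cite{BT,TW}. Our energy is a version, constrained by isotopy, of D.~Thurston's $p$-conformal energy of graph maps \cite{Th}, which was related to conformal dimension in \cite{PT}. Very thin thickenings of graphs are used in \cite{KPT} to embed Riemann surfaces. The test functions of Section \ref{s4} are standard in the theory of combinatorial modulus \cite{Ca13}. The doubling of essential intersections in Section \ref{s5} goes back to Freedman and Skora \cite{FS}, and was used as an obstruction to quasisymmetric parametrization in \cite{Se,HW,PW}.

Section \ref{s2} contains two lemmas on charts, and Section \ref{s3} proves Theorem \ref{engine}. Theorems \ref{main}, \ref{necklace} and \ref{pcf} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Nearly conformal charts}\label{s2}

In this section and the next, $C$ denotes constants depending only on $n$ and $p$. For an integer $\Lambda\ge10$, put $G^\Lambda=(\Lambda/10)G$ and $U_\rho=N_\rho(G^\Lambda)$. Along an edge of $G^\Lambda$ we use coordinates $(t,y)$ with $0\le t\le\Lambda$.

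\begin{defi}
An embedding $F$ is \emph{$(\alpha,\beta)$-flat} if at every point
$$\dist\big(DF/\|DF\|,\,SO(n)\big)\le\alpha\qquad\text{and}\qquad\|D^2F\|\le\beta\|DF\|.$$
\end{defi}

For such a map, $\log\|DF\|$ is $\beta$-Lipschitz along paths. Composing flat maps increases $\alpha$. The first lemma undoes this loss.

\begin{lem}\label{reset}
There are $\alpha,\beta\in(0,1/100)$ and $R\ge100$, depending only on $n$, with the following property. If $\Lambda\ge10R$ and $\Phi:U_R\to\R^n$ is $(4\alpha,\beta)$-flat, then there is a compactly supported diffeomorphism $\kappa$ of $U_R$ such that $\|D\kappa-I\|\le1/2$ and $\Phi\circ\kappa$ is $(\alpha,1)$-flat on $U_1$.
\end{lem}

\begin{proof}
Put $\delta=\beta+1/R$. Fix a smooth function $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$.

At a vertex $v$, write $D\Phi(v)=\|D\Phi(v)\|\,O_vP_v$ with $O_v\in SO(n)$ and $P_v$ positive definite. Then $\|P_v-I\|\le C\alpha$. Set
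$$\kappa_1(x)=x+\sum_v\chi(|x-v|/R)\,(P_v^{-1}-I)(x-v).$$
We have $\|D\kappa_1-I\|\le C\alpha$ and $\|D^2\kappa_1\|\le C/R$. So $\Phi_1=\Phi\circ\kappa_1$ is $(C\alpha,C\delta)$-flat. Its derivative at each vertex is conformal, hence it is $(C\delta,C\delta)$-flat within distance $20$ of the vertices.

Along an edge, write $D\Phi_1(t,0)=Q(t)B(t)$ with $Q\in SO(n)$ and $B$ upper triangular with positive diagonal. Put $M=B_{11}B^{-1}$. Then $Me_1=e_1$, and $D\Phi_1(t,0)M(t)$ is conformal. Also $\|M-I\|\le C\alpha$ and $\|M'\|\le C\delta$, and $\|M-I\|\le C\delta$ within distance $20$ of the ends. Mollify $M$ at unit scale and cut it off to $I$ within distance $5$ of the ends. This gives $\tilde M$ with $\tilde Me_1=e_1$ and
$$\|\tilde M-M\|+\|\tilde M'\|+\|\tilde M''\|\le C\delta.$$
Define
$$\kappa_2(t,y)=(t,y)+\chi(|y|/4)\,(\tilde M(t)-I)(0,y)$$
along each edge. The supports for different edges are disjoint, and $\|D\kappa_2-I\|\le C(\alpha+\delta)$. For $|y|\le1$ we have $D\kappa_2=M+O(\delta)$ and $D^2\kappa_2=O(\delta)$. Hence $\Phi_1\circ\kappa_2$ is $(C\delta,C\delta)$-flat on $U_1$.

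Take $\kappa=\kappa_1\circ\kappa_2$. Choose first $\alpha$ small, and then $\delta$ much smaller than $\alpha$. A compactly supported map with $\|D\kappa-I\|\le1/2$ is a diffeomorphism, so the lemma follows.
\end{proof}

The \emph{frame} of an embedding along an edge is the orthonormal frame obtained from its derivative by the Gram--Schmidt process. The first vector of the frame is tangent to the image curve.

\begin{lem}\label{match}
Let $V\subset\R^n$ be open, and let $H,\psi:U_2\to V$ be embeddings that map each edge onto the same curve. Suppose that near each vertex they are similitudes with the same value at the vertex and the same rotation part. Suppose that along each edge their frames are homotopic, rel ends, through frames whose first vector is tangent to the curve. Then there is a compactly supported diffeomorphism $\Psi$ of $V$ with $\Psi\circ H=\psi$ on $U_1$. If $H$ and $\psi$ range over families of finite type, the dilatation of $\Psi$ can be bounded uniformly.
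\end{lem}

\begin{proof}
The map $\Theta=H^{-1}\psi$ is defined near $G^\Lambda$, preserves each edge, and is a dilation near each vertex. Let $\Theta_0$ agree with these dilations near the vertices, be radial in the unit balls about them, and be the identity elsewhere. Then $\Theta_0^{-1}\Theta$ is the identity near the vertices, and its normal derivative along each edge is a null-homotopic loop. By uniqueness of tubular neighbourhoods and isotopy extension \cite[Chapters 4 and 8]{Hi}, applied to each edge separately, $\Theta$ agrees on a neighbourhood $W$ of $G^\Lambda$ with a compactly supported diffeomorphism $\tilde\Theta$ of $U_2$.

Let $c$ be a compactly supported diffeomorphism of $U_2$ with $c(U_1)\subset W$. For instance, flow for a long time along a vector field which is $v-x$ near each vertex $v$ and $(0,-y)$ along the edges, cut off near $\partial U_2$. On $U_1$ we have
$$\psi=(\psi c^{-1}\psi^{-1})\circ\psi\circ c=(\psi c^{-1}\psi^{-1})\circ(H\tilde\Theta cH^{-1})\circ H.$$
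Both maps in parentheses extend by the identity to diffeomorphisms of $V$. Let $\Psi$ be their composition. All choices are local, so for families of finite type they can be made from a finite list.
\end{proof}

\section{Proof of Theorem \ref{engine}}\label{s3}

Fix $\alpha,\beta,R$ from Lemma \ref{reset}. We shall choose $\varepsilon$ small, depending only on $n$ and $p$. Given the tower, we then choose a small width $w_0$, and finally a large integer $\Lambda$. We write $C_1$ for constants that may depend on the tower, but not on $k$, $w_0$ or $\Lambda$.

Since the maps $H_k$ have finite type, only finitely many configurations occur near an edge of $G_k$. Every choice in Steps 1--3 is local, and we make it once for each configuration. Thus all families constructed in these steps have finite type.

\smallskip
\textbf{Step 1. Lanes.}
Fix an edge $e$ of $G_k$. For almost every $t\in(4,6)$, the disc $D_e(t)$ misses the vertices of $H_k(G_{k+1})$ and meets each curve $H_k(e')$ transversally, in $n_t(e')$ points say. The energy bound gives
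$$\int_4^6\sum_{e'}n_t(e')\ell(e')^{p-1}\,dt\le\varepsilon,$$
so the integrand is at most $\varepsilon$ on a set of measure at least $1$. Partition this set according to the vector $(n_t(e'))_{e'}$, and keep finitely many classes of total measure at least $1/2$. Pick one level $t_i$ in each class. Let $\lambda_i$ be proportional to the measure of the class, with $\sum_i\lambda_i=1$. Then
\begin{equation}\label{levels}
\sum_i\lambda_in_{t_i}(e')\le2\ell_e(e'),\qquad\sum_{e'}n_{t_i}(e')\ell(e')^{p-1}\le\varepsilon.
\end{equation}

Put $a(e')=4\ell(e')$. To each point where a curve $H_k(e')$ crosses $D_e(t_i)$, assign an $(n-1)$-ball of radius $2Ra(e')$. Since $p\le n$, \eqref{levels} shows that these balls have total volume at most $C\varepsilon$. For small $\varepsilon$ they can be placed disjointly in $\{|y|<1/2\}$: replace them by dyadic cubes and insert the cubes in order of decreasing size.

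As $n-1\ge2$, an isotopy of the disc moves the crossing points to the centres of their balls. So we can compose $h_k$ with a diffeomorphism supported near $D_e(t_i)$ and arrange the following. Over a neighbourhood of a short closed interval $J_i$ about $t_i$, the image of $G_{k+1}$ in the tube of $e$ consists of segments parallel to $e$ through these centres. We take the intervals $J_i$ disjoint. We call $J_i\times\{|y|<1\}$ a \emph{slab}, and the segments in it \emph{lanes}. The arcs into which the lanes cut the rest of the curves are \emph{connectors}.

After a further modification near the images of the vertices, $H_k$ is a similitude near every vertex. We keep the names $h_k$ and $H_k$. The numbers $\ell(e')$ and $a(e')$ are not recomputed.

\smallskip
\textbf{Step 2. Stretching.}
Put $U_{k,\rho}=N_\rho(G_k^\Lambda)$. Let $\sigma_k:N_2(G_k)\to U_{k,2}$ be a diffeomorphism which is a translation near each vertex and preserves $y$ along each edge. We require it to stretch each $J_i$ to length $|J_i|+\lambda_i(\Lambda-10)$, and to move the rest of the edge rigidly. Put
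$$\hat H_k=\sigma_k\circ H_k\circ\sigma_{k+1}^{-1}:U_{k+1,2}\to U_{k,1}.$$
The connectors are only translated, so their shapes do not depend on $\Lambda$. Each curve has at most $C_1$ connectors, of total length at most $C_1$. By \eqref{levels}, the stretched lanes of $e'$ have total length at most
\begin{equation}\label{lanelength}
2\ell(e')\Lambda+C_1=\tfrac12a(e')\Lambda+C_1.
\end{equation}

\smallskip
\textbf{Step 3. Thickening.}
Let $\gamma(s)$ be the arclength parametrization of the curve of $e'$. Choose a smooth orthonormal frame $O(s)$ with first vector $\gamma'(s)$. We require it to agree with the frame of $\hat H_k$ near the ends, to be homotopic to that frame rel ends, and to be constant on each lane. We make this choice before stretching. Stretching does not change frames, so $|O'|+|O''|\le C_1$.

Let $b=b(n)>0$ be small, and let $w_0$ be smaller than all nonzero numbers $a(e')$. Choose a smooth width function $w(s)$ with
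\begin{equation}\label{slow}
|w'|\le b,\qquad|ww''|\le b,
\end{equation}
such that $w=w_0$ on the connectors and $w_0\le w\le a(e')$ on the lanes. We also require $w=a(e')$ on each lane, except within a distance of its ends that does not depend on $\Lambda$. By \eqref{lanelength}, $\int ds/w\le\Lambda/2+C_2$, where $C_2$ depends on $w_0$ but not on $\Lambda$. So $\int ds/w<\Lambda$ once $\Lambda$ is large.

Now lower $w$ near one interior point of a connector, by a rounded V-shaped dip satisfying \eqref{slow}. Since $\int_0^1ds/s=\infty$, the depth of the dip can be chosen so that
$$\int\frac{ds}w=\Lambda.$$
Put $t=\int_0^sds/w$, and define along the edge $e'$ of $G_{k+1}^\Lambda$
$$\psi_k(t,y)=\gamma(s)+w(s)O(s)(0,y),\qquad|y|<R.$$
For small $w_0$, these formulas agree with a single similitude near each vertex. So they define a map $\psi_k:U_{k+1,R}\to U_{k,1}$.

This map is an embedding. Indeed, the tubes around the lanes lie over the disjoint balls of Step 1, and the tubes around the connectors have radius at most $Rw_0$. Its image stays at a distance from $\partial U_{k,1}$ that is bounded below independently of $k$.

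For small $w_0$ we have $w|O'|+w^2|O''|\le b$, because $O$ is constant on the lanes. Differentiating and using \eqref{slow}, we get
$$D\psi_k=wO(I+X),\qquad\|X\|\le CRb,\qquad\|D^2\psi_k\|\le CRb\,w.$$
By \eqref{levels}, $w\le4\varepsilon^{1/(p-1)}$. Hence, for small $b$ and $\varepsilon$,
\begin{equation}\label{psiflat}
\psi_k\text{ is }(\alpha/2,\beta/4)\text{-flat},\qquad\|D\psi_k\|\le2w\le\min\{\beta/8,\,1/(10R)\}.
\end{equation}

\smallskip
\textbf{Step 4. Construction of $f$.}
We construct diffeomorphisms $f_k$ of $\R^n$ and $(\alpha,1)$-flat embeddings $F_k:U_{k,1}\to\R^n$ such that
\begin{equation}\label{induction}
f_k\circ\varphi_k=F_k\circ\sigma_k\quad\text{on }N_1(G_k).
\end{equation}
To start, we add a level $-1$ at which both $N_1(G_{-1})$ and $U_{-1,1}$ are $\R^n$, there are no slabs, and $f_{-1},F_{-1},\varphi_{-1},\sigma_{-1},h_{-1}$ are the identity. Steps 1--3 apply to $H_{-1}=\varphi_0$, each curve being a single connector.

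Suppose that $f_k$ and $F_k$ are given. By \eqref{psiflat} and the chain rule, $F_k\circ\psi_k$ is $(4\alpha,\beta)$-flat on $U_{k+1,R}$. Lemma \ref{reset} gives $\kappa_k$ such that
$$F_{k+1}:=F_k\circ\psi_k\circ\kappa_k$$
is $(\alpha,1)$-flat on $U_{k+1,1}$. Lemma \ref{match} gives a compactly supported diffeomorphism $\Psi_k$ of $U_{k,1}$ with $\Psi_k\circ\hat H_k=\psi_k$ on $U_{k+1,1}$. Extend $\psi_k\kappa_k\psi_k^{-1}$ by the identity, and define
\begin{equation}\label{fk}
f_{k+1}=F_k\circ(\psi_k\kappa_k\psi_k^{-1})\circ\Psi_k\circ\sigma_k\circ h_k\circ\varphi_k^{-1}\quad\text{on }\varphi_k(N_1(G_k)).
\end{equation}
By \eqref{induction}, this agrees with $f_k$ outside a compact subset of $\varphi_k(N_1(G_k))$. Put $f_{k+1}=f_k$ elsewhere. Substituting in \eqref{fk} gives \eqref{induction} for $k+1$.

Each factor in \eqref{fk} has dilatation bounded independently of $k$, and $f_k$ is not one of the factors. So dilatation does not accumulate: all $f_k$ are $K$-quasiconformal for a single $K$. They agree outside a fixed compact set, so a subsequence converges to a quasiconformal map $f$.

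The sets $\Omega_k=F_k(U_{k,1})$ decrease, and $f_k(E)\subset\Omega_k$. Hence $f(E)\subset\overline{\Omega_k}$ for every $k$.

\smallskip
\textbf{Step 5. The dimension of $f(E)$.}
Divide the edges of $G_k^\Lambda$, $k\ge0$, into unit segments. For such a segment $I$, with midpoint $x_I$, put
$$z_I=F_k(x_I),\qquad\mu(I)=\|DF_k(x_I)\|.$$
If $I'$ is a segment of level $k+1$, choose as its \emph{parent} a segment $I$ of level $k$ nearest to $\psi_k(x_{I'})$. Let $w(I')$ be the value of $w$ at $x_{I'}$. By flatness and \eqref{psiflat},
\begin{equation}\label{child}
C^{-1}w(I')\mu(I)\le\mu(I')\le Cw(I')\mu(I),\qquad|z_{I'}-z_I|\le C\mu(I).
\end{equation}

On $I'$ the function $w$ is comparable to $w(I')$, and $ds=w\,dt$. So the sum of $w(I')^p$ over the children of $I$ is at most $C\int w^{p-1}ds$, where the integral is over the parts of the curves within distance $3$ of $x_I$. Each cross-section of a slab satisfies $\sum w^{p-1}\le4^{p-1}\varepsilon$, by \eqref{levels}. Hence the lanes contribute at most $C\varepsilon$. The connectors contribute at most $C_1w_0^{p-1}$. Since $p>1$, we can choose $\varepsilon$ and then $w_0$ so small that
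\begin{equation}\label{gain}
\sum_{I'\text{ child of }I}\mu(I')^p\le\tfrac12\,\mu(I)^p.
\end{equation}
From now on all parameters are fixed, and $c,C_3$ denote positive constants that may depend on them. By finite type, $w$ is bounded below, so $\mu(I')\ge c\mu(I)$. By \eqref{child} and \eqref{gain}, all descendants $I''$ of $I$ satisfy $|z_{I''}-z_I|\le C_3\mu(I)$.

For small $\rho$, let $\mathcal S(\rho)$ be the set of segments $I$ with $\mu(I)\le\rho$ whose parent has $\mu>\rho$. Then $\mu(I)\ge c\rho$ on $\mathcal S(\rho)$. Since $f(E)\subset\overline{\Omega_k}$ for all $k$, the balls $B(z_I,C_3\rho)$, $I\in\mathcal S(\rho)$, cover $f(E)$.

We claim that a ball of radius $\rho$ contains at most $C_3$ of the points $z_I$, $I\in\mathcal S(\rho)$. Indeed, if $I$ has level $k$, there is a ball of radius $c$ in $U_{k,1}$, within distance $3$ of $x_I$, which misses the image of $\psi_k$. Its image under $F_k$ lies in $\Omega_k\setminus\Omega_{k+1}$, is within $C_3\rho$ of $z_I$, and has volume at least $c\rho^n$. These images have bounded overlap, both within one level and across levels. The claim follows by comparing volumes.

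Let $\rho\le\rho'$. The members of $\mathcal S(\rho)$ needed to cover $f(E)\cap B(x,\rho')$ descend from members of $\mathcal S(\rho')$ whose points lie within $C_3\rho'$ of $x$. By the claim, there are boundedly many of the latter. By \eqref{gain}, each has at most $(\rho'/c\rho)^p$ descendants in $\mathcal S(\rho)$. Hence $\dim_Af(E)\le p$. \qed

\section{Proof of Theorem \ref{main}}\label{s4}

Let $E$ be as in Theorem \ref{main}. Then $1\le\dim_{CA}E\le\dim_AE<n-2$, so $n\ge4$. Fix $p$ with $\dim_{CA}E<p<n$. We shall verify the hypotheses of Theorem \ref{engine}.

\subsection{Construction of a tower}
Let $\G^*$ be the $(n-2)$-skeleton of the dual lattice. It consists of the points with at least two coordinates in $5+10\Z$. For a lattice cube $Q$, let $2Q$ be the concentric closed cube of twice the side.

\begin{lem}\label{push}
Let $W\subset\R^n$ be compact, with topological dimension at most $1$ and $\dim_HW<n-2$. For every lattice cube $Q$ there are diffeomorphisms $\zeta$, supported in $\Int2Q$ and arbitrarily uniformly close to the identity, with $\zeta(W)\cap\G^*\cap Q=\emptyset$.
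\end{lem}

\begin{proof}
If $n=4$, the difference set $\G^*-W$ has Hausdorff dimension less than $4$. So a generic small translation, cut off outside a neighbourhood of $Q$, will do.

Let $n\ge5$. Recall that the embedding dimension satisfies $\dem W\le d$ if every polyhedron $L$ of dimension at most $n-d-1$ can be moved off $W$ by arbitrarily small ambient isotopies supported arbitrarily near $W\cap L$. We use three known facts.
\begin{enumerate}
\item[(a)] $\dem W\le\dim_HW$ \cite[Theorem 6.15]{LV}.
\item[(b)] If $\dem W\le n-3$, then $\dem W$ equals the topological dimension of $W$. This is \v Stan'ko's theorem; see \cite[Theorem 1.4]{Ed}.
\item[(c)] A compactly supported homeomorphism of a smooth manifold of dimension at least $5$, isotopic to the identity, is a uniform limit of compactly supported diffeomorphisms \cite{Mu}.
\end{enumerate}
By (a) and (b), $\dem W\le1$. So a small isotopy supported in $\Int 2Q$ moves $W$ off $\G^*\cap Q$. By (c), we may replace its final map by a diffeomorphism.
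\end{proof}

\begin{lem}\label{uniform}
There are diffeomorphisms $u_r$ of $\R^n$, $r>0$, with $u_r(r^{-1}E)\subset N_{1/2}(\G)$, whose restrictions to lattice cubes form a finite set up to lattice translations. In particular, they are $L$-bi-Lipschitz for a single $L$.
\end{lem}

\begin{proof}
Colour the lattice cubes periodically with finitely many colours, so that the cubes $2Q$ of one colour are disjoint. We treat one colour at a time. Suppose we have maps $u_r$, with finitely many restrictions to cubes, such that $u_r(r^{-1}E)$ is at distance at least $\delta>0$ from the part of $\G^*$ in the cubes already treated. We start from the identity.

Consider the sets $u_r(r^{-1}E)\cap2Q$, for all $r$ and all $Q$ of the next colour, translated into one fixed cube. Any Hausdorff limit $W$ of these sets lies in a diffeomorphic image of a limit of rescaled pieces of $E$. Upper bounds for the Assouad and Nagata dimensions pass to such limits, because the constants in their definitions are scale invariant. So Lemma \ref{push} applies to $W$. Choose $\zeta$ moving points by less than $\delta/2$.

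The same $\zeta$ works, with a uniform clearance, for all sets near $W$. By compactness of the space of closed subsets of $2Q$, finitely many maps $\zeta$ serve all our sets. Apply one of them in each $2Q$. This completes the induction step.

At the end, $u_r(r^{-1}E)$ is at distance at least some $\delta>0$ from $\G^*$. So each of its points has at most one coordinate within $\delta/2$ of $5+10\Z$. Apply in every coordinate one diffeomorphism of $\R$, commuting with translation by $10$, which takes all other values very close to $10\Z$. The image then lies in $N_{1/2}(\G)$.
\end{proof}

Let $M$ be a large integer and $r_k=M^{-k}$. Put $\varphi_k=r_ku_{r_k}^{-1}$, and let $G_k$ be the union of the edges within distance $1/2$ of $\varphi_k^{-1}(E)$. Every point of $\varphi_{k+1}(N_2(G_{k+1}))$ lies within $13Lr_{k+1}$ of $E$. So $(G_k,\varphi_k)$ is a tower for $E$ when $M$ is large.

The maps $\iota_k=\varphi_k^{-1}\circ\varphi_{k+1}$ have finite type, because $M$ is an integer. We may assume that all curves $\iota_k(e')$ have diameter less than $1/10$.

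\subsection{Lowering the energy}
Choose an $\eta$-quasisymmetric map $g:E\to Y$ and a number $s$ with $\dim_AY<s<p$. In this subsection, constants may depend on $n,p,s,L,\eta$ and $Y$, but not on $M$ or $k$.

Fix an edge $e$ of $G_k$. Let $\mathcal F$ be the set of edges $e'$ of $G_{k+1}$ such that $\iota_k(e')$ meets $[4,6]\times\{|y|<1\}$ in the coordinates of $e$. Let $\mathcal V$ be the set of their vertices, and let $t(v)$ be the $t$-coordinate of $\iota_k(v)$.

\begin{lem}\label{test}
There is $\xi:\mathcal V\to[4,6]$, with $\xi(v)=4$ for $t(v)\le4.5$ and $\xi(v)=6$ for $t(v)\ge5.5$, such that
$$\sum_{vv'\in\mathcal F}|\xi(v)-\xi(v')|^p\le C\,\eta(C/M)^{p-s}.$$
\end{lem}

\begin{proof}
For $v\in\mathcal V$, pick $x_v\in E$ within $Cr_{k+1}$ of $\varphi_{k+1}(v)$. Let
$$X_0=\{x_v;\ t(v)\le4.5\},\qquad X_1=\{x_v;\ t(v)\ge5.5\}.$$
If one of these sets is empty, take $\xi$ constant. Otherwise $\dist(X_0,X_1)\ge r_k/C$ for large $M$, and all $x_v$ are within $Cr_k$ of one another. Let $x_0\in X_0$ and $x_1\in X_1$ realize $\Delta=\dist(gX_0,gX_1)$. Set
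$$\xi(v)=4+2\min\{1,\dist(gx_v,gX_0)/\Delta\}.$$
For $e'=vv'$, put $\omega(e')=d(gx_v,gx_{v'})/\Delta$. Then $|\xi(v)-\xi(v')|\le2\omega(e')$.

By quasisymmetry, all $gx_v$ lie within $C\Delta$ of $gx_0$ and of $gx_1$. One of $x_0,x_1$ is at distance at least $r_k/C$ from $x_v$, while $|x_v-x_{v'}|\le Cr_{k+1}$. Hence
$$\omega(e')\le C\eta(C/M).$$

Split $\mathcal F$ into $C$ classes such that distinct edges $vv'$ and $\tilde v\tilde v'$ in one class satisfy $|x_v-x_{\tilde v}|\ge|x_v-x_{v'}|$. Then $d(gx_v,gx_{\tilde v})\ge\omega(vv')\Delta/\eta(1)$. So the edges of one class with $\omega>2^{-i}$ give a $2^{-i}\Delta/\eta(1)$-separated set in a ball of radius $C\Delta$ in $Y$. There are at most $C2^{is}$ of them. Summing over dyadic ranges of $\omega$ gives $\sum\omega(e')^p\le C(\max\omega)^{p-s}$, which proves the lemma.
\end{proof}

We now redraw the graph in the convex tube $Z_e=(3,7)\times\{|y|<1\}$. Move each vertex $v$ with $4\le t(v)\le6$ to a point of $Z_e$ at level $\xi(v)$, and leave the other vertices fixed. All edges at a moved vertex belong to $\mathcal F$. Replace the curves of $\mathcal F$ by straight segments between the new positions.

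After an arbitrarily small perturbation, we obtain an embedding of $G_{k+1}$ which agrees with $\iota_k$ outside a compact subset of $Z_e$. We may take it to agree with $\iota_k$ near the fixed vertices, and with a similitude near each moved vertex. For $e'=vv'\in\mathcal F$, the new value of $\ell_e(e')$ exceeds $|\xi(v)-\xi(v')|$ by as little as we please. For the other edges it is $0$.

The new embedding is the image of the old one under a compactly supported diffeomorphism of $Z_e$. To see this, first match small balls about the vertices, using the disc theorem. What remains are two systems of disjoint arcs with the same ends, in a simply connected manifold of dimension $n\ge4$. They are homotopic, hence isotopic by general position, hence ambient isotopic \cite[Chapter 8]{Hi}.

The tubes $Z_e$ are disjoint, and only finitely many configurations occur in them. Choose the diffeomorphism once for each configuration, and let $h_k$ be the resulting map of $N_1(G_k)$. The maps $h_k$ have uniformly bounded dilatation, and the maps $H_k=h_k\circ\iota_k$ have finite type.

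Each curve $H_k(e')$ meets at most one tube $Z_e$. So $\ell(e')=\ell_e(e')$ whenever $\ell_e(e')>0$. By Lemma \ref{test}, $\mathcal E_p(H_k)\le\varepsilon(n,p)$ for all $k$ once $M$ is large. Theorem \ref{engine} gives $\dim_{QCA}E\le p$. Letting $p$ decrease to $\dim_{CA}E$ proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{necklace}}\label{s5}

For a word $\mathbf w$ over $\{1,\dots,N\}$, write $S_{\mathbf w}$ for the composed similitude and $T_{\mathbf w}=S_{\mathbf w}(T)$. The left side of \eqref{moran} decreases in the exponent and equals $2q$ at $1$, so $p_*>1$.

\subsection{The lower bound}
Let $V\subset\R^3$ be an open set homeomorphic to $\Int T$, and let $\Pi$ be a plane. Let $\nu(V,\Pi)$ be the least number of crossings of $\Pi$ by a polygonal loop in $V$ which is transverse to $\Pi$ and generates $H_1(V)$.

\begin{lem}\label{double}
Let $F$ be a homeomorphism of $\R^3$, and let $T_1,\dots,T_m$ be a chain in $T$. Then
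$$\sum_{i=1}^m\nu(F(\Int T_i),\Pi)\ge2\,\nu(F(\Int T),\Pi).$$
\end{lem}

\begin{proof}
Put $V=F(\Int T)$ and $\nu=\nu(V,\Pi)$, and assume $\nu>0$. Let $\tilde V\cong\R^3$ be the universal cover of $V$, with deck generator $\tau$. Each component of the preimage of $\Pi$ separates $\tilde V$. These components are therefore the edges of a tree $\mathcal T$, whose vertices are the complementary regions.

The map $\tau$ acts on $\mathcal T$ without inversions. Generating loops in $V$ correspond to paths from a point to its $\tau$-image, so the translation length of $\tau$ is $\nu$. Since $\nu>0$, no nontrivial power of $\tau$ fixes an edge. Hence each component of the preimage of $\Pi$ projects homeomorphically to an open subset of $\Pi$.

Choose a minimizing loop in each $F(\Int T_i)$. The lifts of these loops are closed curves $\gamma_i$, $i\in\Z$, with $\gamma_{i+m}=\tau\gamma_i$ and $\lk(\gamma_i,\gamma_{i+1})=\pm1$. Let $\mathcal T_i$ be the subtree traced by $\gamma_i$. A closed path in a tree crosses each of its edges at least twice. So it suffices to show that $\mathcal T_1,\dots,\mathcal T_m$ have at least $\nu$ edges in total.

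We claim that $\mathcal T_i\cap\mathcal T_{i+1}\ne\emptyset$. Otherwise some component $\Sigma$ separates $\tilde V$ into closed sides $X\supset\gamma_i$ and $Y\supset\gamma_{i+1}$. By Mayer--Vietoris, $H_1(\Sigma)\to H_1(X)\oplus H_1(Y)$ is onto. So $\gamma_i$ is homologous in $X$ to a cycle $c\subset\Sigma$ that bounds in $Y$, and $\gamma_{i+1}$ is homologous in $Y$ to a cycle $c'\subset\Sigma$. Denote push-offs into the two sides by superscripts. Then
$$\lk(\gamma_i,\gamma_{i+1})=\lk(c^X,c'^{\,Y})=\lk(c^Y,c'^{\,X})\pm c\cdot c'.$$
The first term on the right vanishes because $c^Y$ bounds in $\Int Y$. The intersection number $c\cdot c'$ vanishes because $\Sigma$ is planar. This contradiction proves the claim.

Thus $\bigcup_{i\in\Z}\mathcal T_i$ is a $\tau$-invariant subtree, and it contains the axis of $\tau$. The axis has $\nu$ orbits of edges, and each orbit meets $\mathcal T_1\cup\dots\cup\mathcal T_m$. The lemma follows.
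\end{proof}

Let $f$ be quasiconformal. By Moise's theorem \cite{Mo}, homeomorphisms of $\R^3$ can be uniformly approximated by piecewise linear ones. So there is a piecewise linear homeomorphism $g$ such that $F=g\circ f$ is as close to the identity on $T$ as we wish. Since $g$ is bi-Lipschitz on compact sets, $F$ is quasisymmetric on $T$, and it suffices to show that $\mathcal H^{p_*}(F(A))>0$.

Let $T$ revolve about the $x_3$-axis, let $\Pi_t=\{x_1=t\}$, and set
$$L_{\mathbf w}=\int_\R\nu(F(\Int T_{\mathbf w}),\Pi_t)\,dt.$$
The integrand is upper semicontinuous. Every generating loop of $F(\Int T)$ winds around a fixed cylinder about the axis. Hence $L_\emptyset>0$.

The maps $F\circ S_{\mathbf w}$ are quasisymmetric on $T$ with one distortion function. Take sufficiently many equally spaced points on the core of $T$, their number being independent of $\mathbf w$. The image of the arc between two consecutive points then lies in a ball contained in $F(\Int T_{\mathbf w})$. So the polygon through the images of the points is a generating loop with boundedly many sides. This gives
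\begin{equation}\label{Ldiam}
L_{\mathbf w}\le C\diam F(T_{\mathbf w}).
\end{equation}

By Lemma \ref{double}, applied to $F\circ S_{\mathbf w}$, the sum of $L_{\mathbf wi}$ over the links of the $j$-th chain is at least $2L_{\mathbf w}$. By convexity and \eqref{moran},
\begin{equation}\label{super}
\sum_{i=1}^NL_{\mathbf wi}^{p_*}\ge\sum_{j=1}^qm_j\Big(\frac{2L_{\mathbf w}}{m_j}\Big)^{p_*}=L_{\mathbf w}^{p_*}.
\end{equation}

Consider a finite cover of $F(A)$ by open sets $B$ that meet it. For each $B$, let $\mathbf w$ be the longest word with $F^{-1}(B)\cap A\subset T_{\mathbf w}$. Then $F^{-1}(B)$ meets two different tori $T_{\mathbf wi}$, so quasisymmetry gives $\diam F(T_{\mathbf w})\le C\diam B$. The tori so obtained cover $A$. Iterating \eqref{super} and using \eqref{Ldiam}, we get
$$L_\emptyset^{p_*}\le C\sum_B(\diam B)^{p_*}.$$
Hence $\mathcal H^{p_*}(F(A))>0$. In particular, $p_*\le\dim_HA<3$.

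\subsection{The upper bound}
Fix $p\in(p_*,3)$. If the $i$-th link belongs to the $j$-th chain, put $\ell_i=2/m_j+3\delta$. Here $\delta>0$ is so small that $\sum_i\ell_i^p<1$.

We first construct a diffeomorphism $h$, compactly supported in $\Int T$, and a norm $\|v\|=|d\theta(v)|+\varsigma|dy(v)|$ on tangent vectors, such that the maps $S_i'=h\circ S_i$ satisfy
\begin{equation}\label{contract}
\|DS_i'\,v\|\le\ell_i\|v\|.
\end{equation}
Shrink the clasps until the total variation of $\theta$ on the core of each link of the $j$-th chain is less than $2/m_j+\delta$. Reparametrize the cores so that the speed of $\theta$ along them is less than $2/m_j+2\delta$. Finally, shrink each link radially towards its core by a factor $\rho$. All these moves are ambient isotopies. The resulting maps satisfy
$$\|DS_i'\,v\|\le(2/m_j+2\delta+C\varsigma+C\rho)\,|d\theta(v)|+C\rho\,|dy(v)|.$$
Choosing $\varsigma$ and then $\rho$ small gives \eqref{contract}.

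Put $h^{(1)}=h$. Let $h^{(J+1)}=h\circ h'$, where $h'$ equals $S_ih^{(J)}S_i^{-1}$ on each $T_i$ and is the identity elsewhere. Then $h^{(J)}\circ S_{\mathbf w}=S'_{\mathbf w}$ for all words of length $J$. All the $h^{(J)}$ are supported in one thinner concentric torus $T^-\subset\Int T$, which we take to contain every $T_i$.

Let $G_0$ be the boundary of a lattice square. Choose an embedding $\varphi:N_2(G_0)\to T$ with $T^-\subset\varphi(N_1(G_0))$, such that along each edge $\theta\circ\varphi$ is a nonconstant affine function of $t$ for $4\le t\le6$. Let $G_k$ consist of well separated copies of $G_0$, one for each word $\mathbf w$ of length $kJ$. On the copy for $\mathbf w$, put $\varphi_k=S_{\mathbf w}\circ\varphi$ and $h_k=\varphi^{-1}h^{(J)}\varphi$.

This is a tower for $A$. On each copy of $G_0$, the map $H_k$ is $\varphi^{-1}S'_{\mathbf v}\varphi$ for some word $\mathbf v=v_1\dots v_J$, so the family has finite type. By \eqref{contract}, each edge $e'$ of that copy satisfies $\ell(e')\le C\ell_{v_1}\cdots\ell_{v_J}$, with $C$ independent of $J$. Therefore
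$$\mathcal E_p(H_k)\le C\Big(\sum_i\ell_i^p\Big)^J,$$
which is less than $\varepsilon(3,p)$ for large $J$. Theorem \ref{engine} gives $\dim_{QCA}A\le p$. Together with the lower bound, this proves Theorem \ref{necklace}. \qed

\section{Proof of Theorem \ref{pcf}}\label{s6}

(i) We use the following theorem of Carrasco Piaggio \cite[Theorem 1.2]{Ca14}. Let $X$ be a nondegenerate doubling continuum in which any $x,y$ lie in a connected set of diameter at most $Cd(x,y)$. Suppose that every ball $B(x,r)$ contains at most $C$ points whose removal separates $B(x,r/2)$ from $X\setminus B(x,r)$. Then $X$ has Ahlfors regular conformal dimension $1$, and so $\dim_{CA}X=1$.

Let $K\in\mathcal K_n$. By the proof of \cite[Lemma 3.4]{RWY}, any $x,y\in K$ lie in one cylinder, or in two intersecting cylinders, of diameter at most $C|x-y|$. This gives the first hypothesis. By the open set condition, boundedly many cylinders of size about $r/10$ meet $B(x,r/2)$. Their vertices give the second.

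So $\dim_{CA}K=1$, and $K$ has Nagata dimension one. If $\dim_AK<n-2$, Theorem \ref{main} gives $\dim_{QCA}K=1$. Since $K$ is connected, $\dim_{QC}K=1$ as well.

\smallskip
(ii) Let $T$ have the unit circle as its core and tube radius $1/10$. For large even $m$, place $m$ copies of $T$, of ratio $3\pi/(2m)$, at equally spaced points of the core. Put them alternately in the horizontal plane and in the vertical plane tangent to the core. They form a chain within distance $C/m$ of the core.

Apply to this chain the similitudes $x\mapsto\rho x+(0,0,z)$, where $(\rho,z)$ runs over a grid of mesh $4C/m$ in a small fixed square about $(1,0)$. This gives $q$ parallel chains for any $1\le q\le cm^2$. By Theorem \ref{necklace}, the resulting necklace $A$ satisfies
$$\dim_{QC}A=\frac{\log(qm)}{\log(m/2)}.$$

Fix $a\in\partial T$. Choose a polygonal tree $Y\subset T$, made of segments of length less than $1$, which meets $\partial T$ only at $a$ and meets each $T_i$ only at $S_i(a)$. We take these points to be leaves, at which $Y$ arrives along the normal. Let $K$ be the compact set with
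$$K=Y\cup\bigcup_iS_i(K).$$
Together with a unit segment, written as the union of its two halves, $K$ is an attractor of a graph-directed system of similitudes. It is connected and contains $A$.

First-level pieces meet only at endpoints of segments, so the system is p.c.f. The open set condition holds with $\Int T$ and a thin double cone about the unit segment. Near a common point, two first-level pieces are segments with different directions. This gives the angle separation condition for first-level pieces, and hence for all cylinders by scaling. Thus $K\in\mathcal K_3$ and $\dim_{QC}K\ge\dim_{QC}A$.

For $q=\lfloor cm^2\rfloor$, this lower bound tends to $3$ as $m\to\infty$. For $q=1$ it is greater than $1$, while the open set condition gives
$$\dim_AK=\dim_HA=\frac{\log m}{\log(2m/3\pi)}\longrightarrow1.$$
These two choices give the sets $K$ and $K'$ of the theorem. \qed

\end{document}
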